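\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathsf{U}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Pfin}{\mathsf{P_f}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\delay}{\mathsf{delay}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\inc}{\mathsf{in}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Sol}{\mathsf{Sol}}
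\newcommand{\later}{\mathord{\triangleright}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trunc}[1]{\lVert #1\rVert}

\title{Splitting HITs: Coinductive types for functors that do not commute
with clock quantification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clocked Cubical Type Theory encodes the final coalgebra of a functor provided
that the functor commutes with clock quantification. This requires
clock-irrelevant parameters, and fails already for transition systems labelled
by propositions. We show how to do without commutation. The encoding always
yields a corecursive algebra, and we characterise when a final coalgebra is a
retract of it. As a consequence, the type theory proves that \emph{every}
finitary set functor has a final coalgebra. More generally, so does every
accessible set functor whose arities are sets with decidable equality, indexed
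by such a set.

For arbitrary arities we show that the encoding can identify distinct
behaviours. Nevertheless, we prove that in the presheaf model of the theory
every accessible set functor has a final coalgebra, with no side condition.
The same holds for untruncated functors defined by higher inductive types.
\end{abstract}

\section{Introduction}

Higher inductive types (HITs) give homotopy type theory~\cite{hott} direct
access to quotients and free algebras, and hence to the functors that describe
non-deterministic, probabilistic and weighted systems. The behaviours of such
systems are the elements of final coalgebras. In set theory one theorem
provides all of these: every accessible endofunctor on sets has a final
coalgebra~\cite{AM,Barr}.

In type theory much less is known. Polynomial functors have final
coalgebras~\cite{ACS}, but for their quotients the set theoretic constructions
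rely on choice principles~\cite{Veltri,JV} or on propositional
resizing~\cite{GSV}.

Kristensen, M{\o}gelberg and Vezzosi~\cite{KMV} take a different route in
Clocked Cubical Type Theory (CCTT). Following Atkey and McBride~\cite{AtMc},
they solve the guarded equation $\nu^\kappa\simeq F(\later^\kappa\nu^\kappa)$
and then quantify over the clock. Their Theorem~4.3 says that
$N=\forall\kappa.\,\nu^\kappa$ is a final coalgebra if the canonical maps
\begin{equation}\label{eq:can}
 \can_F : F(\forall\kappa.\,X_\kappa)\to\forall\kappa.\,F(X_\kappa)
\end{equation}
are equivalences. With their principle of induction under clocks, this can be
verified for truncations, pushouts and the finite powerset $\Pfin$.
M{\o}gelberg and Zwart~\cite[Proposition~3.4]{MZ} verify it for the free model
monads of equational theories whose sets of operations and equations are
\emph{clock-irrelevant}. A type $A$ has this property if
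$A\to\forall\kappa.\,A$ is an equivalence.

Some such restriction is inherent in the approach. Neither a universe nor its
set of propositions is clock-irrelevant, and (\ref{eq:can}) is provably not an
equivalence for $F(X)=\Pfin(\Prop\times X)$. A theory of transition systems
over an arbitrary type of labels therefore cannot be based on commutation.

\subsection{Final coalgebras as retracts}

When $F$ does not commute with clock quantification, $N$ may contain too much.
For transition systems it contains trees whose labels depend on the clock. Our
approach is to remove these by splitting an idempotent.
Theorem~\ref{thm:retract} gives a necessary and sufficient condition for a
final coalgebra to be a retract of the algebra $N$. In particular, it is enough
that (\ref{eq:can}) has a left inverse, which need not be natural. The theorem
applies to types of any homotopy level, under one coherence law for $F$ that is
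automatic for sets.

\subsection{Accessible functors}

An accessible set functor is presented by operations and equations. We separate
the \emph{skeleton} of a presentation, which records the arities and the
patterns of variables in the equations, from the operations and equations
themselves. Only the skeleton has to be clock-irrelevant for a final coalgebra
to exist (Theorem~\ref{thm:skeleton}). This yields a statement that does not
mention clocks (Corollary~\ref{cor:barr}): a set functor has a final coalgebra
if it is determined by its values on a family of sets, where the sets and the
indexing set have decidable equality. All finitary functors are of this kind.
Read classically, the statement is the full theorem for accessible functors.

We also determine exactly which of these functors commute with clock
quantification (Theorem~\ref{thm:criterion}). A second construction covers all
functors built from finite and countable powersets using dependent sums and
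products over arbitrary sets (Theorem~\ref{thm:separating}).

\subsection{Denotational semantics}

The statement one would like is that \emph{every} accessible set functor has a
final coalgebra. This cannot be obtained from retracts of $N$
(Proposition~\ref{prop:counter}). We prove that it is true in the presheaf
model of~\cite{KMV} (Theorem~\ref{thm:model}), and so can be added consistently
to CCTT. The proof shows that strict final coalgebras of presheaves are fibrant
and final up to homotopy, and it applies to untruncated HITs as well. We do not
know whether the unrestricted statement is derivable in CCTT itself.

\paragraph{Overview of paper}
Section~\ref{sec:cctt} collects what we need about CCTT.
Section~\ref{sec:encoding} constructs final coalgebras as retracts, and
Section~\ref{sec:accessible} applies this to accessible functors. The model is
treated in Section~\ref{sec:model}. Related work and open questions follow in
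Sections~\ref{sec:related} and~\ref{sec:conclusion}. Proofs not given in the
main text are in the appendix.

\section{Clocked Cubical Type Theory}\label{sec:cctt}

We work in CCTT with a clock constant $\kappa_0$, as in~\cite{KMV}. We write
$\U$ for any of the universes $\U_0,\U_1,\dots$, and $\Set$ and $\Prop$ for its
subuniverses of sets and propositions. Path equality is written $=$,
propositional truncation is $\trunc{-}$, and application to a clock is written
as juxtaposition or as a subscript. We use the maps
\[
 \ev_\kappa : (\forall\kappa'.\,A_{\kappa'})\to A_\kappa,\qquad
 \const : A\to\forall\kappa.\,A,\qquad
 \nxt : A\to\later^\kappa A .
\]
Sections~\ref{sec:encoding} and~\ref{sec:accessible} use only the following
facts about clocks, all from~\cite{KMV}.

\begin{enumerate}
\item[(F1)] Clock quantification behaves like a dependent product. Its paths
are pointwise paths, it commutes with $\Pi$, and it distributes over $\Sigma$.
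The modality $\later^\kappa$ is an applicative functor whose paths are delayed
paths. Both operations have codes in $\U$ and preserve truncation levels
(Section~3 there).
\item[(F2)] For $f:\later^\kappa A\to A$, the type $\Sigma(x:A).\,x=f(\nxt\,x)$
is contractible (Lemma~3.2).
\item[(F3)] The map
$\delay:(\forall\kappa.\,A_\kappa)\to\forall\kappa.\,\later^\kappa A_\kappa$
that applies $\nxt$ pointwise is an equivalence (Section~3.2).
\item[(F4)] There is a map
$(\forall\kappa.\,\trunc{A_\kappa})\to\trunc{\forall\kappa.\,A_\kappa}$
(Example~5.2).
\item[(F5)] $\Bool$ is clock-irrelevant (Theorem~5.3).
\end{enumerate}
The last two are consequences of induction under clocks.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $J$ is clock-irrelevant, the canonical map
$\Sigma(j:J).\forall\kappa.\,W_\kappa(j)\to
\forall\kappa.\,\Sigma(j:J).W_\kappa(j)$ is an equivalence.
\item Sets with decidable equality are clock-irrelevant, and clock-irrelevant
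types are closed under $\Sigma$ and $\Pi$.
\item Clock quantification preserves coequalisers of sets.
\end{enumerate}
\end{lemma}

\begin{example}\label{ex:prop}
The proposition $\later^\kappa\emptyset$ satisfies
$\neg\neg\later^\kappa\emptyset$ by (F2). On the other hand
$\forall\kappa.\,\later^\kappa\emptyset$ is empty, by (F3) and evaluation at
$\kappa_0$. So $\lambda\kappa.\,\later^\kappa\emptyset$ is not constant, and
neither $\Prop$ nor $\U$ is clock-irrelevant. This is the well known conflict
between $\later$ and clock-irrelevant universes~\cite{BM}.
\end{example}

\section{Encoding coinductive types}\label{sec:encoding}

For a type $I$, let $\U^I$ be the naive category of $I$-indexed families and
pointwise maps. The operations $\later^\kappa$ and $\forall\kappa$ act on
families pointwise. As in~\cite{KMV}, a \emph{functor} has actions on objects
and maps, with paths $F\id=\id$ and $\varphi_{g,f}:F(gf)=(Fg)(Ff)$. The map
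(\ref{eq:can}) is $\can_F\,z=\lambda\kappa.\,F(\ev_\kappa)\,z$. We denote
composition and whiskering by juxtaposition, and concatenation of paths by a
dot.

Let $F$ be an endofunctor on $\U^I$. For coalgebras $c:X\to FX$ and
$d:Y\to FY$ and an algebra $a:FA\to A$, put
\[
 \Hom(c,d)=\Sigma(g:X\to Y).\,dg=(Fg)c,\qquad
 \Sol(c,a)=\Sigma(h:X\to A).\,h=a(Fh)c .
\]
The coalgebra $d$ is \emph{final} if all $\Hom(c,d)$ are contractible. The
algebra $a$ is \emph{corecursive}~\cite{CUV} if all $\Sol(c,a)$ are
contractible. If $a$ is an equivalence then $\Sol(c,a)\simeq\Hom(c,a^{-1})$, so
the inverse of an invertible corecursive algebra is a final coalgebra.

A guarded fixed point in $\U^I$ gives a family $\nu^\kappa$ with an equivalence
$\theta^\kappa:F(\later^\kappa\nu^\kappa)\to\nu^\kappa$. The family
$N=\forall\kappa.\,\nu^\kappa$ carries the algebra structure
\begin{equation}\label{eq:m}
 m:\quad FN\xrightarrow{F\delay}F(\forall\kappa.\,\later^\kappa\nu^\kappa)
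 \xrightarrow{\can_F}\forall\kappa.\,F(\later^\kappa\nu^\kappa)
 \xrightarrow{\forall\kappa.\,\theta^\kappa}N ,
\end{equation}
in which the outer maps are equivalences. The next lemma isolates the part of
the proof in~\cite{Mog14,KMV} that does not use commutation.

\begin{lemma}\label{lem:corec}
For every endofunctor $F$, the algebra $(N,m)$ is corecursive.
\end{lemma}

If $\can_F$ is an equivalence then so is $m$, and this
recovers~\cite[Theorem~4.3]{KMV}. To go further we need to compose coalgebra
morphisms associatively.

\begin{definition}
A functor is \emph{coherent} if, for all composable $f,g,h$, there is a path
\[
 \varphi_{h,gf}\cdot(Fh)\varphi_{g,f}=\varphi_{hg,f}\cdot\varphi_{h,g}(Ff).
\]
\end{definition}

This is the usual associativity law, see for example~\cite{GSV}. Every functor
whose values are families of sets is coherent.

\begin{theorem}\label{thm:retract}
For a coherent endofunctor $F$ on $\U^I$, the following are logically
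equivalent.
\begin{enumerate}
\item There are a coalgebra $d:Y\to FY$ and a map $u:N\to Y$ with $dum=Fu$.
\item $F$ has a final coalgebra $(Z,\out)$, and there are algebra morphisms
$s:(Z,\out^{-1})\to(N,m)$ and $r:(N,m)\to(Z,\out^{-1})$ whose underlying maps
satisfy $rs=\id$.
\end{enumerate}
The same holds for endofunctors on $\Set^I$.
\end{theorem}

The construction takes the solution $v:Y\to N$ for $d$ and splits the
idempotent $uv$. Not every idempotent splits in homotopy type
theory~\cite{Shulman}. Contractibility of $\Sol(d,m)$ supplies the additional
coherence that makes this one split.

\begin{corollary}\label{cor:split}
A coherent endofunctor $F$ has a final coalgebra if the map $\can_F$ in
(\ref{eq:m}) has a left inverse.
\end{corollary}

\begin{proof}
In this case $m$ has a left inverse $d$. Take $Y=N$ and $u=\id$.
\end{proof}

\begin{corollary}\label{cor:param}
Let $G:\U^{I'}\times\U^I\to\U^I$ commute with clock quantification, and let
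$A:\U^{I'}$ be arbitrary. If $F=G(A,-)$ is coherent, it has a final coalgebra.
\end{corollary}

\begin{proof}
We have $\can_F=\can_G\circ G(\const,\id)$, and $G(\ev_{\kappa_0},\id)$ is a
left inverse to $G(\const,\id)$.
\end{proof}

\begin{example}
The functor $(A,X)\mapsto\Pfin(A\times X)$ commutes with clock
quantification~\cite[Example~5.2]{KMV} and has sets as values. So the final
coalgebra of finitely branching $A$-labelled transition systems exists for
every type $A$. Suppose that $A$ is a set and that $\Pfin(A\times-)$ commutes
with clock quantification. Taking $X=1$ shows that $\Pfin(A)$ is
clock-irrelevant, and then so is $A$, which injects into it. For $A=\Prop$ the
final coalgebra therefore exists although commutation fails.
\end{example}

\section{Accessible functors}\label{sec:accessible}

In this section $I$ and $I'$ are arbitrary sets. We identify an object $X$ of
$\Set^I$ with its total set, equipped with the map $|{-}|:X\to I$ that gives
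the \emph{sort} of an element.

\subsection{Presentations}

\begin{definition}\label{def:presentation}
A \emph{presentation} consists of the following data, where $\eps$ ranges over
$\{0,1\}$.
\begin{itemize}
\item A \emph{skeleton}: sets $J$ and $L$, sets $B_j$ and $C_l$ for $j:J$ and
$l:L$, elements $j_\eps(l):J$, and maps $g_{\eps,l}:B_{j_\eps(l)}\to C_l$.
\item Sets $S_j$ of \emph{operations} and $E_l$ of \emph{equations}, with maps
$s_\eps:E_l\to S_{j_\eps(l)}$.
\item \emph{Sorts}: for $s:S_j$ an element $|s|:I'$ and a map $t_s:B_j\to I$,
and for $e:E_l$ a map $t_e:C_l\to I$, such that $|s_0e|=|s_1e|$ and
$t_{s_\eps e}=t_e\,g_{\eps,l}$.
\end{itemize}
For $X:\Set^I$ put
\begin{align*}
 PX&=\{(j,s,f)\mid j:J,\ s:S_j,\ f:B_j\to X,\ |{-}|\circ f=t_s\},\\
 QX&=\{(l,e,v)\mid l:L,\ e:E_l,\ v:C_l\to X,\ |{-}|\circ v=t_e\},
\end{align*}
with sorts $|s|$ and $|s_0e|$ respectively. The functor $F:\Set^I\to\Set^{I'}$
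\emph{presented} by these data sends $X$ to the set coequaliser of the maps
\[
 \partial_\eps:QX\to PX,\qquad
 \partial_\eps(l,e,v)=(j_\eps(l),\,s_\eps e,\,v\,g_{\eps,l}).
\]
We write $[j,s,f]$ for the class of $(j,s,f)$. A set functor is
\emph{accessible} if it has a presentation, up to natural isomorphism. The
skeleton is \emph{clock-irrelevant} if $J$ and $L$ are.
\end{definition}

Thus an operation in $S_j$ has arity $B_j$. An equation in $E_l$ has variables
$C_l$ and equates two operations applied to variables. Any sets of such
operations and equations can be put in this form by taking all $S_j$ and $E_l$
to be singletons. Classically the definition gives exactly the accessible set
functors~\cite{AMM}.

\begin{theorem}\label{thm:skeleton}
Let $F$ be an endofunctor on $\Set^I$ that has a presentation with
clock-irrelevant skeleton, or is a composite of functors that do. Then $F$ has
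a final coalgebra, which is a retract of $N$.
\end{theorem}

Nothing is assumed about $I$, $S_j$, $E_l$, $B_j$ or $C_l$. The idea is that an
element of $\forall\kappa.\,F(X_\kappa)$ is represented by an operation that
may depend on the clock, but whose arity does not. We evaluate the operation at
$\kappa_0$ and leave its arguments quantified.

Let $(D_j)_{j:J}$ be a family of sets. Say that $F:\Set\to\Set$ \emph{has
arities $D$} if it is the left Kan extension of its restriction to the $D_j$.
This means that the canonical map
\[
 \bigl(\Sigma(j:J).\,F(D_j)\times(D_j\to X)\bigr)/{\sim}\ \longrightarrow\ FX
\]
is a bijection, where $\sim$ is generated by $(j,z,fg)\sim(j',(Fg)z,f)$ for
$g:D_j\to D_{j'}$. The functor is \emph{finitary} if it has the standard finite
sets as arities.

\begin{corollary}\label{cor:barr}
Let $F:\Set\to\Set$ have arities $(D_j)_{j:J}$. If $J$ and all $D_j$ have
decidable equality, or more generally are clock-irrelevant, then $F$ has a
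final coalgebra. In particular every finitary set functor has one.
\end{corollary}

\begin{proof}
Put $B_j=D_j$, $S_j=F(D_j)$ and $L=\Sigma(j,j':J).\,D_j\to D_{j'}$. For
$l=(j,j',g)$ put $C_l=D_{j'}$ and $E_l=F(D_j)$. Let $(j_\eps,g_\eps,s_\eps)$ be
$(j,g,\id)$ for $\eps=0$ and $(j',\id,Fg)$ for $\eps=1$. This presents $F$, and
the skeleton is clock-irrelevant by Lemma~\ref{lem:basic}.
\end{proof}

Classically every accessible set functor satisfies this hypothesis, with the
ordinals below a regular cardinal as arities.

\begin{example}
\textbf{Algebraic theories.} The free model monad $T$ of a finitary equational
theory is a finitary functor. So $T(A\times-)$ has a final coalgebra for every
set $A$, whatever the sets of operations and equations are. This includes
weighted transition systems over an arbitrary semiring.

\textbf{Coinductive predicates.} Let $S$ be a set over $I$, let $B$ be a set,
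and let $t_s:B\to I$ for $s:S$. The functor
\[
 (FX)_i=\trunc{\Sigma(s:S).\,(|s|=i)\times\Pi(b:B).\,X_{t_s b}}
\]
has a presentation with $J=L=1$. It has variables $B+B$ and one equation for
each pair of operations of the same sort. Its final coalgebra is the greatest
fixed point of the corresponding operator on predicates. Neither the state
space $I$ nor the range $S$ of the existential quantifier has to be
clock-irrelevant.
\end{example}

We can now say exactly how much of this is within reach of the commutation
condition.

\begin{theorem}\label{thm:criterion}
Let $F:\Set\to\Set$ be presented with clock-irrelevant skeleton. Then $F$
commutes with clock quantification if and only if, for each $j$, the image of
\[
 \tau_j:S_j\to F(B_j),\qquad \tau_j(s)=[j,s,\id]
\]
is clock-irrelevant. In particular, a functor as in Corollary~\ref{cor:barr}
commutes with clock quantification if and only if all $F(D_j)$ are
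clock-irrelevant.
\end{theorem}

\subsection{Arbitrary arities}

Theorem~\ref{thm:skeleton} does not apply to the evident presentation of
$\Pfin(\Sigma(s:S).\,B_s\to X)$ for arbitrary $S$, because the arity can vary
with the clock. For such functors we adapt the second half of Worrell's
$\omega+\omega$ construction~\cite{Worrell}, with $N$ in place of the first
limit.

\begin{definition}
A functor $F:\Set^I\to\Set^{I'}$ is \emph{separating} if all maps $\can_F$ are
injective, and $F$ preserves injections and intersections of decreasing
sequences of subsets.
\end{definition}

By the countable powerset of $X$ we mean the set of subsets that are empty or
images of $\mathbb N$, constructed as a quotient of $1+(\mathbb N\to X)$.

\begin{theorem}\label{thm:separating}
Every separating endofunctor has a final coalgebra, which is a subset of $N$.
Constants, projections, and the finite and countable powersets are separating.
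Separating functors are closed under composition, tupling, and pointwise
$\Sigma$ and $\Pi$ over arbitrary sets.
\end{theorem}

\subsection{Limits of the encoding}

The first part of the next result shows that, for a particular family of
presentations, the hypothesis on skeletons is exactly what is needed to split
$\can_F$. The second shows that Theorem~\ref{thm:skeleton} is false without
that hypothesis.

\begin{proposition}\label{prop:counter}\leavevmode
\begin{enumerate}
\item For every set $B$ there is a presentation with $J=\Bool$ and $L=B$ whose
functor $F$ has the following property: all maps $\can_F$ are injective if and
only if $B$ is clock-irrelevant.
\item There is an accessible endofunctor on $\Set^2$, in the universe $\U_1$,
with a final coalgebra $Z$ for which the unique solution $Z\to N$ is not
injective. In particular, the conditions of Theorem~\ref{thm:retract} fail for
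it.
\end{enumerate}
\end{proposition}

\section{Denotational semantics}\label{sec:model}

The model of~\cite{KMV} consists of presheaves over the product of a cube
category and a category of time objects. A context is a presheaf, and a
\emph{family} over it is a presheaf on its category of elements. A type is a
\emph{fibration}, that is, a family with a composition structure. The universe
$\U_n$ classifies the fibrations whose fibres lie in the $n$th Grothendieck
universe~\cite{LOPS}. All presheaves below lie at some finite level of this
hierarchy, as the interpretations of contexts do. We call a family \emph{small}
if it lies at the level of the universe $\U$ under consideration. In this
section equations between maps of presheaves are strict.

Fix a context $\Gamma$ and a small type $I$ over it. Given $\Delta\to\Gamma$,
an \emph{$I$-family over $\Delta$} is a family over $\Delta.I$. It is not
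required to have a composition structure.

\begin{definition}
A \emph{strict endofunctor} $F$ assigns to each $\Delta\to\Gamma$ an
endofunctor on the category of $I$-families over $\Delta$, commuting with
reindexing. It is \emph{admissible} if
\begin{enumerate}
\item[(A1)] every $FX$ admits homogeneous composition, and $FX$ admits a
composition structure whenever $X$ does;
\item[(A2)] $F$ preserves small families and limits of towers
$X_0\leftarrow X_1\leftarrow\cdots$.
\end{enumerate}
\end{definition}

Applying an admissible $F$ to the generic family and the generic map gives an
endofunctor on $\U^I$ in the model, over $\Gamma$.

\begin{theorem}\label{thm:strict}
If $F$ is admissible, the strict limit $M$ of
$1\leftarrow F1\leftarrow F^21\leftarrow\cdots$ is a small fibration. It
carries a coalgebra structure that is final in the model, in the sense of
Section~\ref{sec:encoding}.
\end{theorem}

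The limit $M$ differs in general from the interpretation of $N$, in which the
parameters of $F$ are evaluated at stages containing an extra clock.

To apply the theorem, consider a HIT in the schema of~\cite[Section~5.1]{KMV},
with parameters $X:\U^I$ and $i:I$ in addition to $\Gamma$. We say that it is
\emph{strictly positive in $X$} if the following hold.
\begin{itemize}
\item The non-recursive arguments of each constructor $\ell$ are an element
$a:A_\ell$ and a map of $I$-indexed families $v:B_\ell(a)\to X$. The types
$A_\ell$ and $B_\ell(a)$, and the arities of the recursive arguments, are small
and mention neither $X$ nor $v$.
\item In boundary terms, the $v$-argument of each constructor has the form
$v\circ g$, and $X$ and $v$ occur nowhere else.
\end{itemize}
There is no restriction on how arities depend on $a$, on the dimensions of the
constructors, or on truncation level. Examples are suspensions, truncations,
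coequalisers of polynomial functors, and $\Pfin$. Such a HIT acts on a map
$f:X\to X'$ by \emph{relabelling}, which replaces every $v$ by $f\circ v$.

\begin{lemma}\label{lem:admissible}
A strictly positive HIT, acting by relabelling, is the restriction to
fibrations of an admissible strict endofunctor.
\end{lemma}

\begin{theorem}\label{thm:model}
In the presheaf model of CCTT, every composite of strictly positive HITs has a
final coalgebra. Moreover, for each universe the model validates the statement
\begin{center}
for every set $I$, every accessible endofunctor on $\Set^I$ has a final
coalgebra.
\end{center}
\end{theorem}

\begin{proof}
Admissible functors are closed under composition, so the first claim follows
from Lemma~\ref{lem:admissible} and Theorem~\ref{thm:strict}.

For the second, let $\Gamma$ be the context of a set $I$ and a presentation
with $I'=I$. Regard $B_j$ and $C_l$ as $I$-indexed families by taking the
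fibres of $t_s$ and $t_e$. Form the HIT that has a point constructor for the
elements of $PX$ of sort $i$, a path from $\partial_0z$ to $\partial_1z$ for
each $z:QX$ of sort $i$, and the hub and spoke constructors for set truncation.
This HIT is strictly positive, and on families of sets it computes the
presented functor. Relabelling agrees with the action of the presented functor
on the point constructor. The two actions are therefore path equal, since the
values are sets. The final coalgebra given by the first claim is a fixed point,
and so is a family of sets. Abstracting over $\Gamma$ gives the statement.
\end{proof}

\section{Related work}\label{sec:related}

Atkey and McBride~\cite{AtMc} introduced the encoding by clock quantification,
and M{\o}gelberg~\cite{Mog14} proved it correct within a dependent type theory.
Our starting point is its extension to HITs by Kristensen, M{\o}gelberg and
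Vezzosi~\cite{KMV}. We use their type theory and their model unchanged.
M{\o}gelberg and Zwart~\cite{MZ} treat equational theories with
clock-irrelevant operations and equations. Recently
M{\o}gelberg~\cite{Mog25} obtained commutation for certain monads and
existential quantifiers in extensional models indexed by larger ordinals, with
clock irrelevance as an axiom. In all of these works the final coalgebra is $N$
itself, and the functor commutes with clock quantification. To our knowledge,
functors that do not commute have not been treated before. Laarakker, Otten and
van den Berg~\cite{LOB} use quantification over sizes in a similar way to
construct final coalgebras of polynomial functors.

Veltri~\cite{Veltri} and Joram and Veltri~\cite{JV} study which classical
principles the set theoretic constructions need for finite sets and finite
bags. Gylterud, Stenholm and Veltri~\cite{GSV} adapt the Aczel--Mendler theorem
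to homotopy type theory, assuming propositional resizing. Our results inside
CCTT use no axioms beyond that theory.

Corecursive algebras, and the fact that the invertible ones give final
coalgebras, are due to Capretta, Uustalu and Vene~\cite{CUV}. Cutting a weakly
final object down to a final one is a standard categorical method. For higher
types we rely on Shulman's splitting theorem~\cite{Shulman}, which builds on
work of Lurie.

The semantics of HITs follows Coquand, Huber and M\"ortberg~\cite{CHM}. To
validate induction under clocks, \cite{KMV} observes that a compatible sequence
of elements of a HIT has a fixed outermost constructor.
Lemma~\ref{lem:admissible} applies the same observation to relabelling. The
proof of Theorem~\ref{thm:strict} combines strict finality with two familiar
tools of homotopy theory, fibrant replacement and mapping cylinders.

\section{Conclusion and future work}\label{sec:conclusion}

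Commutation with clock quantification is not needed to obtain final coalgebras
in CCTT. The theory has them for all finitary set functors, for all functors
presented with a clock-irrelevant skeleton, and for the usual grammar of
non-deterministic system types with arbitrary parameters. In the presheaf model
no condition on clocks remains.

It is open whether CCTT derives the statement of Theorem~\ref{thm:model}. A
test case is the greatest fixed point of
\[
 R\ \mapsto\ \lambda i.\,\exists(s:S).\,(|s|=i)\times\Pi(b:B_s).\,R(t_s b),
\]
where $S$ is arbitrary and $B_s$ depends on $s$. By
Proposition~\ref{prop:counter}, a general construction cannot realise the final
coalgebra as a subalgebra of $N$. Another possibility is to add these
coinductive types as primitives justified by Theorem~\ref{thm:strict}, and to
look for computation rules for them.

\appendix
\section{Appendix}

\subsection{Omitted proofs Section~\ref{sec:cctt}}

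\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) By (F1) the codomain is equivalent to
$\Sigma(j:\forall\kappa.J).\forall\kappa.\,W_\kappa(j\kappa)$. The map is then
reindexing along the equivalence $\const$.

(2) The map $\const$ has the left inverse $\ev_{\kappa_0}$. So $A$ is
clock-irrelevant as soon as $a\kappa=a\kappa_0$ for all $a:\forall\kappa.A$ and
all $\kappa$. If $A$ has decidable equality, the truth value of this equation
is a Boolean depending on $\kappa$. It is constant by (F5), and it is true at
$\kappa_0$. Closure under $\Sigma$ follows from (1), and closure under $\Pi$
from (F1).

(3) Let $q_\kappa:A_\kappa\to A'_\kappa$ be the coequaliser of
$R_\kappa\rightrightarrows A_\kappa$. The map $\forall\kappa.\,q_\kappa$ is
surjective by (F4), and it coequalises the pair
$\forall\kappa.R_\kappa\rightrightarrows\forall\kappa.A_\kappa$. It remains to
show that this pair generates its kernel.

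Suppose $q_\kappa a_\kappa=q_\kappa b_\kappa$ for all $\kappa$. Set quotients
are effective, so for each $\kappa$ there merely exists a zigzag of elements of
$R_\kappa$ from $a_\kappa$ to $b_\kappa$. By (F4) there merely exists a family
of such zigzags. The length and the directions of a zigzag form a list of
Booleans. By (1) and (2) this list is independent of $\kappa$. The family is
therefore a single zigzag of elements of $\forall\kappa.R_\kappa$ from $a$ to
$b$.
\end{proof}

\subsection{Omitted proofs Section~\ref{sec:encoding}}

\begin{proof}[Proof of Lemma~\ref{lem:corec}]
Let $c:X\to FX$. A map $h:X\to N$ is a family of maps $h_\kappa=\ev_\kappa h$,
and functoriality gives
\begin{equation}\label{eq:component}
 \ev_\kappa\,m(Fh)c=\theta^\kappa\,F(\nxt\circ h_\kappa)\,c .
\end{equation}
For $g:\later^\kappa(X\to\nu^\kappa)$, let
$\bar g:X\to\later^\kappa\nu^\kappa$ apply $g$ under the delay. Put
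$\Psi_\kappa(g)=\theta^\kappa(F\bar g)c$. The right hand side of
(\ref{eq:component}) is $\Psi_\kappa(\nxt\,h_\kappa)$. By (F1),
\[
 \Sol(c,m)\simeq
 \forall\kappa.\,\Sigma(k:X\to\nu^\kappa).\,k=\Psi_\kappa(\nxt\,k),
\]
which is contractible by (F2).
\end{proof}

We use the following result of Shulman~\cite[Section~5]{Shulman}, which needs
only function extensionality. Let $e:Y\to Y$ and $\xi:ee=e$, and suppose that
$e\xi=\xi e$ as paths $eee=ee$. Then there are a type $Z$ in the same universe
as $Y$ and maps $p:Y\to Z$ and $q:Z\to Y$ with $pq=\id$ and $qp=e$. For
families we apply this at each index.

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
If (2) holds then $\out\,rm=Fr$, which gives (1). Conversely, let
$\beta:dum=Fu$.

\emph{Composition.} Let $\mathbf g=(g,\gamma):\Hom(c,c')$ and
$\mathbf g'=(g',\gamma'):\Hom(c',c'')$. Define their composite, the
precomposition of a solution $(h,\alpha):\Sol(c',m)$ with $\mathbf g$, and a
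map $\Theta:\Sol(c,m)\to\Hom(c,d)$, by
\begin{align*}
 \mathbf g'\circ\mathbf g
  &=(g'g,\ \gamma'g\cdot(Fg')\gamma\cdot\varphi_{g',g}^{-1}c),\\
 (h,\alpha)\circ\mathbf g
  &=(hg,\ \alpha g\cdot m(Fh)\gamma\cdot m\varphi_{h,g}^{-1}c),\\
 \Theta(h,\alpha)
  &=(uh,\ du\alpha\cdot\beta(Fh)c\cdot\varphi_{u,h}^{-1}c).
\end{align*}
For a solution $\mathbf h=(h,\alpha)$ of the appropriate type, we claim that
there are paths
\begin{equation}\label{eq:assoc}
 (\mathbf h\circ\mathbf g')\circ\mathbf g
   =\mathbf h\circ(\mathbf g'\circ\mathbf g),\qquad
 \Theta(\mathbf h)\circ\mathbf g=\Theta(\mathbf h\circ\mathbf g)
\end{equation}
whose first components are $\refl$. For any maps $k,k'$ such that $kk'g$ is
defined, the interchange law and coherence give
\begin{equation}\label{eq:star}
\begin{aligned}
 \varphi_{k,k'}^{-1}c'g\cdot F(kk')\gamma\cdot\varphi_{kk',g}^{-1}c
 &=(Fk)(Fk')\gamma\cdot\varphi_{k,k'}^{-1}(Fg)c\cdot\varphi_{kk',g}^{-1}c\\
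 &=(Fk)(Fk')\gamma\cdot(Fk)\varphi_{k',g}^{-1}c\cdot\varphi_{k,k'g}^{-1}c .
\end{aligned}
\end{equation}
In the first equation of (\ref{eq:assoc}), both second components begin with
$\alpha g'g\cdot m(Fh)\gamma'g$. They continue with $m$ applied to the two
sides of (\ref{eq:star}) for $(k,k')=(h,g')$. In the second equation, use
interchange to move $\beta$ to the left in $\Theta(\mathbf h\circ\mathbf g)$.
Both second components then begin with $du\alpha g\cdot\beta(Fh)c'g$, and
continue with the two sides of (\ref{eq:star}) for $(k,k')=(u,h)$. This proves
the claim.

\emph{The idempotent.} Let $\mathbf v$ be the centre of $\Sol(d,m)$, with
underlying map $v:Y\to N$. Put $\mathbf e=\Theta(\mathbf v):\Hom(d,d)$, with
underlying map $e=uv$. Contractibility gives a path
$\Omega:\mathbf v\circ\mathbf e=\mathbf v$. Call its first component
$\omega:ve=v$. Consider two paths from
$(\mathbf v\circ\mathbf e)\circ\mathbf e$ to $\mathbf v\circ\mathbf e$. The
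first is the image of $\Omega$ under $-\circ\mathbf e$, and has first component
$\omega e$. The second is
\[
 (\mathbf v\circ\mathbf e)\circ\mathbf e
 =\mathbf v\circ(\Theta(\mathbf v)\circ\mathbf e)
 =\mathbf v\circ\Theta(\mathbf v\circ\mathbf e)
 =\mathbf v\circ\Theta(\mathbf v),
\]
which uses (\ref{eq:assoc}) twice and then $\Omega$. It has first component
$vu\omega$. Since $\Sol(d,m)$ is contractible, $\omega e=vu\omega$. Hence
$\xi=u\omega:ee=e$ satisfies $\xi e=e\xi$, and Shulman's theorem gives $Z$, $p$
and $q$.

From now on we only need the existence of paths between maps. We have
\[
 pq=\id,\quad qp=e=uv,\quad ve=v,\quad v=m(Fv)d,\quad de=(Fe)d,\quad dum=Fu .
\]

\emph{The retract.} Put $s=vq$, $r=pu$, $a=rm(Fs):FZ\to Z$ and $\out=(Fp)dq$.
Then $rs=peq=\id$ and $sr=veu=vu$. Moreover $srm=m(Fv)dum=mF(sr)$. It follows
that
\[
 sa=srm(Fs)=mF(srs)=m(Fs),\qquad rm=rsrm=rmF(sr)=a(Fr),
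\]
so $s$ and $r$ are algebra morphisms. The maps $a$ and $\out$ are mutually
inverse:
\begin{align*}
 a\,\out&=pum\,F(ve)\,dq=pum(Fv)dq=puvq=\id,\\
 \out\,a&=(Fp)\,de\,um(Fs)=F(pe)\,dum\,(Fs)=F(peuvq)=\id .
\end{align*}

\emph{Finality.} It remains to show that $a$ is corecursive. Fix a coalgebra
$c$. An algebra morphism $f$ from $a_1$ to $a_2$ gives paths
$H_f(h):fa_1(Fh)c=a_2F(fh)c$. It therefore induces a map
\[
 \Sol(c,a_1)\to\Sol(c,a_2),\qquad (h,\alpha)\mapsto(fh,\ f\alpha\cdot H_f(h)).
\]
The composite $\Sol(c,a)\to\Sol(c,m)\to\Sol(c,a)$ induced by $s$ and $r$ is
homotopic to $(h,\alpha)\mapsto(rsh,\ rs\alpha\cdot H(h))$, where
$H(h)=rH_s(h)\cdot H_r(sh)$. As $rs$ is an equivalence, this map is an
equivalence on first components and on each fibre, and so is an equivalence.
Thus $\Sol(c,a)$ is a retract of the contractible type $\Sol(c,m)$.

Sets are closed under $\later^\kappa$, $\forall\kappa$ and retracts, so this
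proof and that of Lemma~\ref{lem:corec} also apply to $\Set^I$.
\end{proof}

\subsection{Omitted proofs Section~\ref{sec:accessible}}

Since $I$ need not be clock-irrelevant, we must allow sorts to depend on the
clock. For $X:\forall\kappa.\,\Set^I$ define
\[
 X^+=\forall\kappa.\,\Sigma(i:I).\,X_\kappa(i),
\]
as a set over $I$ with $|x|=|x\kappa_0|$. This is functorial in $X$. There is a
natural map $\iota:(\forall\kappa.\,X_\kappa)\to X^+$ over $I$ that includes
the elements of constant sort. A \emph{splitting} of a functor
$F:\Set^I\to\Set^{I'}$ is a family of maps $\rho_X:(FX)^+\to F(X^+)$ over $I'$
such that
\begin{equation}\label{eq:splitting}
 \rho_X\,\iota\,\can_F=F\iota .
\end{equation}
For $I=I'=1$ this is a family of left inverses to $\can_F$.

\begin{lemma}\label{lem:splitting}
A functor presented with clock-irrelevant skeleton has a splitting. Functors
with splittings are closed under composition.
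\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(3), the set $(FX)^+$ is the coequaliser of
$\partial_0^+,\partial_1^+:(QX)^+\to(PX)^+$. Apply Lemma~\ref{lem:basic}(1) to
$J$. An element of $(PX)^+$ is then a triple $(j,s,f)$ with $j:J$,
$s:\forall\kappa.S_j$ and $f:B_j\to X^+$, such that
$|f\,b\,\kappa|=t_{s\kappa}(b)$ for all $b$ and $\kappa$. Its sort is
$|s\kappa_0|$. The condition at $\kappa_0$ says that $(j,s\kappa_0,f)$ is an
element of $P(X^+)$, and this element has the same sort. This defines
$\rho_P:(PX)^+\to P(X^+)$.

In the same way, since $L$ is clock-irrelevant, elements of $(QX)^+$ are
triples $(l,e,v)$ with $e:\forall\kappa.E_l$ and $v:C_l\to X^+$. Put
$\rho_Q(l,e,v)=(l,e\kappa_0,v)$. In these coordinates
\[
 \partial_\eps^+(l,e,v)
  =(j_\eps(l),\ \lambda\kappa.\,s_\eps(e\kappa),\ v\,g_{\eps,l}),
\]
so $\rho_P\,\partial_\eps^+=\partial_\eps\,\rho_Q$. Hence $\rho_P$ induces a
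map $\rho_X$ of coequalisers. The element $\iota\,\can_F[j,s,f]$ is represented
by $(j,\const\,s,\iota f)$, which $\rho_X$ sends to $[j,s,\iota f]$. This is
(\ref{eq:splitting}).

If $F$ and $G$ have splittings $\rho^F$ and $\rho^G$, put
$\rho_X=G(\rho^F_X)\,\rho^G_{FX}$. Since $\can_{GF}=\can_G\,G(\can_F)$, we get
$\rho_X\,\iota\,\can_{GF}=G(\rho^F_X\,\iota\,\can_F)=GF\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Let $\rho$ be a splitting of $F$. Write $\nu$ and $\later\nu$ for the families
$\nu^\kappa$ and $\later^\kappa\nu^\kappa$, and put $Y=(\later\nu)^+$. By (F1),
the map $\nxt^+:\nu^+\to Y$ is the sum over $i:\forall\kappa.I$ of the maps
\[
 \delay:(\forall\kappa.\,\nu^\kappa(i\kappa))\to
 \forall\kappa.\,\later^\kappa\nu^\kappa(i\kappa).
\]
It is therefore a bijection by (F3). Define
\[
 d=\rho_{\later\nu}\,(\theta^{-1})^+(\nxt^+)^{-1}:Y\to FY,\qquad
 u=\iota\,\delay=\nxt^+\iota:N\to Y .
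\]
By naturality of $\iota$, (\ref{eq:m}) and (\ref{eq:splitting}),
\[
 dum=\rho_{\later\nu}\,(\theta^{-1})^+\iota\,m
    =\rho_{\later\nu}\,\iota\,\can_F\,(F\delay)=F(\iota\,\delay)=Fu .
\]
Now apply Theorem~\ref{thm:retract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By (F4), the image of $\tau_j$ is clock-irrelevant if and only if
$\tau_j(s\kappa)=\tau_j(s\kappa_0)$ for all $s:\forall\kappa.S_j$ and all
$\kappa$. By Lemma~\ref{lem:splitting} and its proof, $\can_F$ has a left
inverse $\rho$. Also, every element of $\forall\kappa.F(X_\kappa)$ is merely of
the form $z=\lambda\kappa.\,F(f_\kappa)(\tau_j(s\kappa))$, and then
\[
 \can_F(\rho z)=\lambda\kappa.\,F(f_\kappa)(\tau_j(s\kappa_0)).
\]
If the condition holds, this equals $z$, so $\can_F$ is an equivalence.
Conversely, if $\can_F$ is an equivalence then $\can_F\,\rho=\id$. Taking
$X_\kappa=B_j$ and $f_\kappa=\id$ gives the condition. For the presentation in
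Corollary~\ref{cor:barr}, each $\tau_j$ is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separating}]
Let $F$ be a separating endofunctor. Then $m$ is injective by (\ref{eq:m}). For
$V\subseteq N$ we regard $FV$ as a subset of $FN$. Put $N_0=N$ and
$N_{k+1}=m(FN_k)$. By induction this sequence is decreasing. Let $Z$ be its
intersection. Then
\[
 m(FZ)=m\Bigl(\bigcap_kFN_k\Bigr)=\bigcap_kN_{k+1}=Z,
\]
so $m$ restricts to a bijection $a:FZ\to Z$. If $h=m(Fh)c$ and $h$ factors
through $N_k$, then it factors through $N_{k+1}$. Every solution therefore
factors through $Z$, and $\Sol(c,a)\simeq\Sol(c,m)$. By Lemma~\ref{lem:corec},
$a^{-1}$ is final.

The finite and countable powersets are both quotients of
$\Sigma(j:J).\,D_j\to X$ by the relation of having the same image, where each
$D_j$ has decidable equality. For $\Pfin$ see~\cite{FGGW}. Such a functor
preserves injections. The class of $f$ comes from a subset $V$ exactly when the
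image of $f$ lies in $V$, so it also preserves intersections. Suppose that
$\can$ identifies the classes of $f$ and $f'$. For each $b$ we then have
$\forall\kappa.\exists b'.\,f\,b\,\kappa=f'\,b'\,\kappa$. By (F4) and
Lemma~\ref{lem:basic} this gives $\exists b'.\,fb=f'b'$. By symmetry $f$ and
$f'$ have the same image.

For a constant functor $\can$ is $\const$, which is injective, and for a
projection it is the identity. For a composite, $\can_{GF}=\can_G\,G(\can_F)$
is injective because $G$ preserves injections. For tuples and products, $\can$
is computed componentwise. For $\Sigma(x:A).F_x$ it sends $(x,z)$ to
$\lambda\kappa.\,(x,\can_{F_x}z\,\kappa)$. Evaluation at $\kappa_0$ determines
$x$. As $A$ is a set, this value then determines $\can_{F_x}z$, and hence $z$.
Preservation of injections and intersections is immediate for constants,
projections and composites. For tuples, sums and products it holds because an
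element comes from a subset exactly when each of its components does.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
(1) Take two operations of arity $B+1$ and one equation for each $b:B$, so that
$FX$ is the quotient of $\Bool\times(B\to X)\times X$ by
$(0,f,fb)\sim(1,f,fb)$. Then $[0,f,x]=[1,f,x]$ if and only if
$\exists b.\,fb=x$. If $B$ is clock-irrelevant, $\can_F$ has a left inverse by
Lemma~\ref{lem:splitting}. Conversely, take $X_\kappa=B$ and let
$x:\forall\kappa.B$. For each $\kappa$ we have
$[0,\id,x\kappa]=[1,\id,x\kappa]$. So $\can_F$ identifies $[0,\const,x]$ and
$[1,\const,x]$. If it is injective, then $x$ is constant.

(2) Call a proposition $p$ of $\U_0$ \emph{dense} if $\neg\neg p$. Put
$(FX)_0=\Bool$, and let $(FX)_1$ be the quotient of $\Bool\times X_0\times X_0$
that identifies $(0,x,y)$ with $(1,x,y)$ whenever some dense $p$ implies $x=y$.
This functor is presented by two constants, two binary operations, and one
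equation for each dense $p$. The variables of that equation form the quotient
of $\Bool$ that identifies the two points if $p$ holds.

Put $Z_0=\Bool$ and $Z_1=(FZ)_1$, which depends only on $Z_0$. The identity
$Z\to FZ$ is a final coalgebra, since the equation for a morphism into it
defines first the component at $0$ and then the component at $1$. Consider the
function on $\Bool\times Z_0\times Z_0$ that sends $(\eps,x,y)$ to $\eps$ if
$x\neq y$ and to $0$ otherwise. It respects the identifications, because an
equation in $\Bool$ that follows from a dense proposition is true. Hence
$z_0=[0,0,1]$ and $z_1=[1,0,1]$ are distinct in $Z_1$.

Let $h:Z\to N$ be the solution. By (\ref{eq:component}),
\[
 h_\kappa(z_\eps)=\theta^\kappa[\eps,\ \nxt(h_\kappa0),\ \nxt(h_\kappa1)].
\]
The proposition $\later^\kappa\emptyset$ is dense by Example~\ref{ex:prop}, and
it implies $\nxt(h_\kappa0)=\nxt(h_\kappa1)$ by (F1). So
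$h_\kappa(z_0)=h_\kappa(z_1)$ for all $\kappa$, and $h$ is not injective. An
algebra morphism $Z\to N$ is a solution, hence equal to $h$, and so has no left
inverse.
\end{proof}

\subsection{Omitted proofs Section~\ref{sec:model}}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By (A2), $M$ is small and there is a canonical isomorphism $n:M\to FM$. Limits
of families are pointwise, and so commute with reindexing. The usual theorem on
final chains~\cite{Barr,AMM} gives \emph{strict finality}: over any
$\Delta\to\Gamma$, for every $I$-family $Y$ and map $d:Y\to FY$, there is a
unique $w:Y\to M$ with $nw=(Fw)d$. Here $Y$ need be neither small nor fibrant.

\emph{Fibrancy.} A composition structure on a family over $\Gamma.I$ consists
of a set of operations, each defined on tuples of elements that satisfy given
equations, and subject to further equations. Families with composition
structure are thus the models of an infinitary essentially algebraic theory.
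The forgetful functor to families therefore has a left adjoint $R$. Let
$\eta:M\to RM$ be the unit. The family $RM$ need not be small, but it lies in
any Grothendieck universe that contains $\Gamma.I$ and $M$.

By (A1), $F(RM)$ admits a composition structure. So $(F\eta)n:M\to F(RM)$
extends to a map $d:RM\to F(RM)$ with $d\eta=(F\eta)n$. Let $\pi:RM\to M$ be
the strict coalgebra morphism for $d$. Then $\pi\eta$ is a strict coalgebra
endomorphism of $M$, so $\pi\eta=\id$. A composition problem in $M$ can now be
solved by applying $\eta$, composing in $RM$, and applying $\pi$. Hence $M$ is
a small fibration, and has a code in $\U^I$.

\emph{Finality.} Extend $\Gamma$ by a coalgebra $c:X\to FX$. Strict finality
gives $h_*:X\to M$ with $nh_*=(Fh_*)c$, and so an element $(h_*,\refl)$ of
$\Hom(c,n)$. Extend the context further by an element $(h,H)$ of $\Hom(c,n)$. We
must construct a path from $(h,H)$ to $(h_*,\refl)$. For $x$ in $X$ and $s:\II$
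we have $H(x,s)$ in $FM$, with
\[
 H(x,0)=n(hx),\qquad H(x,1)=(Fh)(cx).
\]

Let $Y$ be the strict pushout of $h:X\to M$ and $(\id,0):X\to X\times\II$. It
comes with maps $\inc:M\to Y$ and $k_r:X\to Y$ for $r:\II$, and $k_0=\inc\,h$.
Since $F$ commutes with reindexing, we may form $Fk_r$ with $r$ a variable, and
it restricts to $Fk_0$ and $Fk_1$ at the endpoints. By (A1), $FY$ has
homogeneous composition, and hence homogeneous filling. Filling from $s=1$ to
$s=0$ gives $q(x,r,s)$ in $FY$ with
\[
 q(x,r,1)=(Fk_r)(cx),\qquad q(x,0,s)=(F\inc)(H(x,s)),\qquad
 q(x,1,s)=(Fk_1)(cx).
\]
The sides agree with the base because $k_0=\inc\,h$.

Define a coalgebra $d':Y\to FY$ by
\[
 d'\,\inc=(F\inc)n,\qquad d'(k_rx)=q(x,r,0).
\]
The two clauses agree at $r=0$, where both give $(F\inc)(n(hx))$. The maps
$\inc$ and $k_1$ are strict coalgebra morphisms into $(Y,d')$. So the strict
morphism $w:Y\to M$ satisfies $w\,\inc=\id$ and $wk_1=h_*$. Put
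\[
 h_r=wk_r,\qquad H_r(x,s)=(Fw)(q(x,r,s)).
\]
Then $H_r(x,0)=(Fw)(d'(k_rx))=n(h_rx)$ and $H_r(x,1)=(Fh_r)(cx)$, so
$(h_r,H_r)$ is an element of $\Hom(c,n)$. It equals $(h,H)$ at $r=0$ and
$(h_*,\refl)$ at $r=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
We recall the semantics of HITs from~\cite[Appendix~A.6.6]{KMV}. At each stage,
an element of a HIT is a well-founded tree. A node is either a formal
homogeneous composition along a face that is not true, or a constructor with
its non-recursive and interval arguments, such that its boundary face is not
true. The subtrees of a composition node are indexed by a set determined by its
face. Those of a constructor node are indexed by a set determined by its
arities. They are subject to naturality equations.

This presheaf is the initial algebra for the constructors and homogeneous
composition, and the map to any other algebra is defined by recursion on trees.
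The construction uses the argument types and arities only as families, and it
commutes with reindexing. Their composition structures are used only afterwards,
to give the HIT a composition structure.

For a strictly positive HIT we can thus perform the construction with any
$I$-family $X$. Call the result $FX$. It has homogeneous composition. It is a
fibration if $X$ is, and it is small if $X$ is. Let $f:X\to X'$. By the
condition on boundary terms, composing each $v$-argument with $f$ makes $FX'$
an algebra for the signature of $FX$. Initiality gives $Ff:FX\to FX'$, which is
relabelling, and shows that $F$ is functorial. It remains to prove that $F$
preserves the limit $X$ of a tower $(X_k)$.

Relabelling changes only the $v$-arguments of a tree. It keeps the kind of each
node, its face, its interval arguments and its argument $a$, and hence the
index set of its subtrees. Two elements of $FX$ with the same image in every
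$FX_k$ therefore have the same data at the root, including $v$. By induction on
one of them they also have the same subtrees. So the projections $FX\to FX_k$
are jointly injective.

Now let $(z_k)$ be a compatible sequence of elements of the $FX_k$ at some
stage. We find a preimage by induction on $z_0$, for all stages at once. The
roots of the $z_k$ agree apart from their arguments $v_k:B_\ell(a)\to X_k$, if
present. These are compatible, and so come from a map $v:B_\ell(a)\to X$. At
each index, the subtrees of the $z_k$ form a compatible sequence that starts
with a subtree of $z_0$. By the induction hypothesis this sequence comes from
an element of $FX$. These elements satisfy the naturality equations, because
the equations hold after every projection and the projections are jointly
injective. Together with the common root data and $v$, they form the required
element of $FX$.
\end{proof}

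\end{document}
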